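\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{One Point Detector in an Open Reflecting Cavity Determines the Sound Speed, the Density and the Initial Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a long-standing question whether one photoacoustic measurement determines the acoustic properties of an object together with the initial pressure. In dimensions two and higher, the known answers impose structural or genericity conditions on the unknowns and use detectors that cover a surface or an open set. We show that neither is needed in a rectangular reflecting cavity with one open end, provided the cavity is wide enough and its squared widths are incommensurate. The pressure recorded at a single point, for all times after any given moment, determines an arbitrary bounded measurable sound speed, an arbitrary $C^2$ density and an arbitrary nonzero initial pressure. More generally, this one time series determines the whole Dirichlet-to-Neumann map of the object at every frequency.
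\end{abstract}

\section*{Introduction}

In photoacoustic tomography (PAT) a short pulse of light heats an object, and the resulting pressure wave is recorded outside of it. The goal is to find the initial pressure $f$. If the speed of sound $c$ and the density $\rho$ are known, this problem is well understood \cite{KK,SU09}. In tissue they are not known. Whether the same measurement also determines the medium is one of the main open questions in the mathematics of PAT \cite{KK,KL}. Its linearization is known to be unstable \cite{SU13}.

Uniqueness has been proved in special situations. Finch and Hickmann \cite{FH} related the question to transmission eigenvalues and studied radial speeds. In \cite{LU,KM} the unknowns are assumed to be harmonic or independent of one variable. Kian and Uhlmann \cite{KU} use a monotonicity condition, Kian and Liu \cite{KL} treat certain piecewise constant speeds, and Moradifam \cite{Mo} assumes a relation between $c$ and $f$. Feizmohammadi \cite{Fe} studied the one-dimensional problem. Feizmohammadi and Krupchyk \cite{FK} proved generic uniqueness on closed manifolds, with observations on an open set satisfying geometric conditions.

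A separate line of work concerns scanners with reflecting walls. Cox, Arridge and Beard \cite{CAB} placed reflectors at right angles to a planar sensor, forming a cavity with an open end. Kunyansky, Holman and Cox \cite{KHC} gave a fast algorithm for a closed rectangular cavity with detectors on three faces. General cavities were treated in \cite{HK,SY,AM}. Cox and Beard \cite{CB} suggested that reverberation might allow imaging with a single detector. In all these papers the medium is known.

Here we show that reflecting walls also remove the need to know the medium. We take the cavity of \cite{KHC} with one wall removed, and keep one point detector. We prove that its signal determines the Dirichlet-to-Neumann map of the object, that is, the outcome of every active experiment that could be performed on it (Theorem~\ref{T:DN}). This holds for all bounded measurable coefficients, possibly anisotropic, and for every source whose wave leaves the object. It follows that $c$, $\rho$ and $f\neq0$ are uniquely determined (Theorem~\ref{T:iso}). To our knowledge this is the first multidimensional result of this kind that imposes no structural, geometric or genericity condition on the medium and the source.

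The proof uses the cutoff frequencies of the cavity, which are branch points of the Laplace transform of the signal. Continuation around one of them produces the outcome of a new experiment, in which one mode is sent toward the object. Two of the tools are classical. The many-sheeted continuation of the resolvent is standard for cylindrical ends \cite{Gu,Ch}, and analytic continuation was used in inverse scattering on such ends, with active data, in \cite{IKL}. Interpolation in a mode number by Carlson's theorem comes from the method of complex angular momenta \cite{Lo}.

Our results concern uniqueness. We give no stability estimate, and we do not settle the corresponding problem in free space. Section~\ref{S:form} describes the setting, Section~\ref{S:der} derives the main theorem, and Section~\ref{S:cons} contains its consequences and discusses the assumptions.

\section{Formulation of the problem}\label{S:form}

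\subsection{An open reflecting cavity}

Let $n\geq2$ and write $x=(x',z)$, where $x'=(x_1,\dots,x_{n-1})$. The cavity is
\[
\Omega=\omega\times(0,\infty),\qquad \omega=(0,a_1)\times\dots\times(0,a_{n-1}).
\]
Its side walls and its bottom are sound-hard. The object lies in a compact convex set $K\subset\Omega$, and the detector is at a point $x^*\in\overline\Omega\setminus K$, for example at the corner $x^*=0$. Throughout the paper we make two assumptions about the scanner.
\begin{itemize}
\item[(A1)] The numbers $a_1^{-2},\dots,a_{n-1}^{-2}$ are linearly independent over $\mathbb Q$.
\item[(A2)] For some $\theta<1/4$, all points of $K\cup\{x^*\}$ satisfy $x_i\leq\theta a_i$, $i=1,\dots,n-1$.
\end{itemize}
Condition (A1) is empty in 2D, and in 3D it says that $a_1^2/a_2^2$ is irrational. Any bounded object satisfies (A2) in a wide enough cavity.

The pressure solves the problem
\begin{gather}
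m(x)\,\partial_t^2p=\nabla\cdot(A(x)\nabla p)\ \text{ in }\Omega,\qquad \partial p/\partial n=0\ \text{ on }\partial\Omega,\label{E:wave}\\
p|_{t=0}=f,\qquad \partial_tp|_{t=0}=0.\notag
\end{gather}
The function $m$ and the real symmetric matrix $A$ are bounded, measurable and uniformly positive. Outside $K$ we have $m=1$ and $A=I$. The function $f\in L^2$ is real and supported in $K$. We call such a triple $(A,m,f)$ \emph{admissible}. The usual acoustic equation corresponds to
\begin{equation}\label{E:acoustic}
A=\rho^{-1}I,\qquad m=\rho^{-1}c^{-2}.
\end{equation}
The solution is $p(t)=\cos(t\sqrt L)f$, where $L=-m^{-1}\nabla\cdot A\nabla$ is the self-adjoint operator in $L^2(\Omega,m\,dx)$ with form domain $H^1(\Omega)$.

\subsection{Passive and active measurements}

The measured signal is
\[
g(t)=p(t,x^*).
\]
It is a tempered distribution. Indeed, for a Schwartz function $\psi$, the function $\int\psi(t)p(t)\,dt$ lies in the domain of every power of $L$. It is therefore smooth near $x^*$, by even reflection in the walls and elliptic regularity. By finite speed of propagation, $g$ vanishes near $t=0$.

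Fix a smooth bounded convex domain $G$ with $K\subset G$ and $\overline G\subset\Omega$. For $s>0$, the Dirichlet-to-Neumann map of the object is
\[
\Lambda_s:\ v|_{\partial G}\mapsto(\partial v/\partial n)|_{\partial G},\qquad\text{where }\ \nabla\cdot(A\nabla v)=s^2mv\ \text{ in }G.
\]
It is bounded from $H^{1/2}(\partial G)$ to $H^{-1/2}(\partial G)$ and depends analytically on $s$. Our aim is to show that $g$ determines $\Lambda_s$.

\section{Derivation of the uniqueness theorem}\label{S:der}

In this section we compare two admissible triples, and mark with a tilde everything related to the second one. We assume that
\begin{equation}\label{E:data}
g=\tilde g\ \text{ on }(T_0,\infty)\ \text{ for some }T_0\geq0,\qquad p\not\equiv0\ \text{ on }\mathbb R\times(\Omega\setminus K).
\end{equation}

\subsection{Series solution above the object}

For $j\in\mathbb N_0^{n-1}$, where $\mathbb N_0=\{0,1,2,\dots\}$, put
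\[
\xi_j=\Big(\frac{\pi j_1}{a_1},\dots,\frac{\pi j_{n-1}}{a_{n-1}}\Big),\qquad
\varphi_j(x')=\prod_i\cos\frac{\pi j_ix_i}{a_i},\qquad
\kappa_j=\sqrt{s^2+|\xi_j|^2},
\]
and $\nu_j=\|\varphi_j\|_{L^2(\omega)}^{-2}$. By (A1), the cutoff frequencies $|\xi_j|$ are pairwise distinct. On the set $\mathbb N^{n-1}$ of indices with no zero component, $\nu_j$ has a constant value $\nu$.

For $s>0$ let $u=u_s=(L+s^2)^{-1}f$ and $D(s)=u_s(x^*)$. Then $su_s$ is the Laplace transform of $p$, and $sD(s)$ is the Laplace transform of $g$. Hence (\ref{E:data}) implies that
\begin{equation}\label{E:entire}
s\big(D(s)-\tilde D(s)\big)\ \text{ extends to an entire function.}
\end{equation}

Choose $h$ so that $\overline G$ and $x^*$ lie below the plane $z=h$. Put $\Omega_h=\omega\times(0,h)$ and $\ell_j(v)=\int_\omega v(x',h)\varphi_j(x')\,dx'$. Above this plane,
\[
u=\sum_j\nu_j\ell_j(u)\,\varphi_j(x')\,e^{-\kappa_j(z-h)}.
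\]
Therefore
\begin{equation}\label{E:var}
B(u,v)=\int mfv\,dx\qquad\text{for all }v\in H^1(\Omega_h),
\end{equation}
where
\[
B(u,v)=\int_{\Omega_h}\big(A\nabla u\cdot\nabla v+s^2muv\big)\,dx+\sum_j\nu_j\kappa_j\,\ell_j(u)\,\ell_j(v).
\]
This symmetric bilinear form is bounded on $H^1(\Omega_h)$, by the trace theorem. It is coercive for $s>0$.

\begin{lemma}\label{L:UC}
Let $s>0$. Let $E\supset K$ be a compact subset of $\overline\Omega\cap\{z<h\}$ such that $\Omega\setminus E$ is connected. Suppose that $v\in H^1(\Omega_h)$ satisfies $B(v,w)=0$ for all $w$ vanishing near $E$, and that $\ell_j(v)=0$ for all $j$. Then $v=0$ outside $E$.
\end{lemma}

\begin{proof}
The trace of $v$ at $z=h$ vanishes, and so does the sum in $B(v,w)$. Thus the extension of $v$ by zero to $z>h$ is a weak solution of $\Delta v=s^2v$ in $\Omega\setminus E$. It is real analytic there, and hence zero.
\end{proof}

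We also need a formula for values at the detector. Let $\chi\geq0$ be a nonzero smooth function, radial about $x^*$. Take its support to be a small ball that misses $K$, the plane $z=h$ and all walls not containing $x^*$. Suppose that $v$ satisfies $\Delta v=s^2v$ and the Neumann condition near this ball. Even reflection and the mean value property give
\begin{equation}\label{E:mean}
\int_\Omega\chi v\,dx=I(s)\,v(x^*),\qquad I(s)=\int_\Omega\chi\cosh\big(s(z-z^*)\big)\,dx.
\end{equation}
The function $I$ is entire, and positive for real $s$.

\subsection{Continuation around the cutoff frequencies}

For a finite set $\sigma\subset\mathbb N^{n-1}$ and $s>0$, let $B^\sigma$ be obtained from $B$ by replacing $\kappa_j$ with $-\kappa_j$ for $j\in\sigma$:
\[
B^\sigma(u,v)=B(u,v)-2\nu\sum_{j\in\sigma}\kappa_j\,\ell_j(u)\,\ell_j(v).
\]
If $B^\sigma$ is invertible as an operator from $H^1(\Omega_h)$ to its dual, let $u^\sigma$ solve (\ref{E:var}) with $B^\sigma$ in place of $B$. Put $D^\sigma=u^\sigma(x^*)$.

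\begin{lemma}\label{L:sheets}
For all but countably many $s>0$, all the forms $B^\sigma$ and $\tilde B^\sigma$ are invertible, and
\begin{equation}\label{E:sheets}
D-D^\sigma=\tilde D-\tilde D^\sigma\qquad\text{for all finite }\sigma\subset\mathbb N^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$ and take $R>\max_{j\in\sigma}|\xi_j|$. Put $J=\{j:0<|\xi_j|<R\}$. For $j\notin J$, the function $\kappa_j(s)$ is holomorphic in the disk $|s|<R$; in particular $\kappa_0=s$. Consider the Riemann surface
\[
X=\big\{(s,(\kappa_j)_{j\in J}):\ |s|<R,\ \ \kappa_j^2=s^2+|\xi_j|^2\neq0\big\}.
\]
The cutoff frequencies are distinct, so a small loop around $s=i|\xi_j|$ changes the sign of $\kappa_j$ and of no other root. Hence $X$ is connected.

The formula for $B$ defines a holomorphic family of bounded forms on $X$. The differences between the $\kappa_j$ and their positive values at $s=1$ are bounded uniformly in $j$. Thus each form in the family differs from the coercive form at $s=1$ by a form that is bounded in the norms of $L^2(\Omega_h)$ and $L^2(\{z=h\})$. This difference is compact on $H^1(\Omega_h)$.

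By the analytic Fredholm theorem, the family is invertible outside a discrete subset of $X$, and its inverse is meromorphic. By (\ref{E:mean}), $D$ extends meromorphically to $X$. The same is true of $\tilde D$.

By (\ref{E:entire}), $D-\tilde D$ agrees with a single-valued meromorphic function of $s$ on the segment where $s$ and all $\kappa_j$ are positive. Since $X$ is connected, the two agree on all of $X$. So $D^\sigma-\tilde D^\sigma=D-\tilde D$ for $0<s<R$, outside a countable set. It remains to let $R\to\infty$ and to note that there are countably many sets $\sigma$.
\end{proof}

The function $u_s$ is analytic in $s$, and by (\ref{E:data}) it does not vanish outside $K$ for all $s$. So it vanishes outside $K$ for at most countably many $s>0$. Until the last paragraph of Section~\ref{S:DN} we fix $s>0$ outside this set and outside the exceptional set of Lemma~\ref{L:sheets}.

\subsection{What can be found from the continued signal?}

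For $\xi\in\mathbb C^{n-1}$ put
\[
e_\xi(x)=\cosh\big(\kappa(\xi)z\big)\prod_i\cos\big(\xi^{(i)}x_i\big),\qquad \kappa(\xi)^2=s^2+\xi\cdot\xi,
\]
where $\xi^{(i)}$ are the components of $\xi$. This function is entire in $\xi$ and solves $\Delta e_\xi=s^2e_\xi$. Write $B=B_0+V$, where $B_0$ corresponds to the empty cavity and
\[
V(u,v)=\int_K\big((A-I)\nabla u\cdot\nabla v+s^2(m-1)uv\big)\,dx.
\]
Define $w_\xi\in H^1(\Omega_h)$ by $B(w_\xi,v)=V(e_\xi,v)$ for all $v$, and put $U_\xi=e_\xi-w_\xi$. This is the total field for the incident wave $e_\xi$. We will work with the entire functions
\begin{gather*}
\alpha(\xi)=U_\xi(x^*),\qquad\beta(\xi)=\int mfU_\xi\,dx,\\
M(\xi,\eta)=V(U_\xi,e_\eta)=V(e_\xi,e_\eta)-B(w_\xi,w_\eta).
\end{gather*}
The function $M$ is symmetric. At the points $\xi_j$ we use the short notation $e_j$, $w_j$, $U_j$, $\alpha_j$, $\beta_j$, $M_{jl}$.

The function $e_j$ satisfies the Neumann condition on all walls, and $\ell_l(e_j)=\delta_{jl}\nu_j^{-1}\cosh(\kappa_jh)$. Integration by parts gives
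\begin{equation}\label{E:Uj}
B(U_j,v)=B_0(e_j,v)=\kappa_je^{\kappa_jh}\,\ell_j(v),\qquad j\in\mathbb N_0^{n-1}.
\end{equation}
Taking $v=u$ and $v=w_l$, we obtain
\begin{equation}\label{E:ell}
\ell_j(u)=\frac{e^{-\kappa_jh}}{\kappa_j}\,\beta_j,\qquad
\ell_j(U_l)=\delta_{jl}\frac{\cosh(\kappa_jh)}{\nu_j}-\frac{e^{-\kappa_jh}}{\kappa_j}\,M_{jl}.
\end{equation}

\begin{lemma}\label{L:nonzero}
Neither $\alpha$ nor $\beta$ vanishes identically.
\end{lemma}

\begin{proof}
If $\beta\equiv0$, then $u=0$ outside $K$, by (\ref{E:ell}) and Lemma~\ref{L:UC}. This was excluded by the choice of $s$.

Suppose that $\alpha\equiv0$. Define $v$ by $B(v,w)=\int\chi w$ for all $w$. By (\ref{E:Uj}) and (\ref{E:mean}),
\[
\kappa_je^{\kappa_jh}\ell_j(v)=\int\chi U_j=I(s)\alpha_j=0.
\]
By Lemma~\ref{L:UC}, $v$ is supported in $K\cup\operatorname{supp}\chi$. Take a smooth $w$ that equals $\cosh(s(z-z^*))$ near $\operatorname{supp}\chi$ and vanishes near $K$. Green's formula gives $B(v,w)=0$. But $\int\chi w=I(s)>0$, a contradiction.
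\end{proof}

Now we compute $D^\sigma$. By (\ref{E:Uj}), any solution of the problem for $B^\sigma$ has the form $u^\sigma=u+\sum_{l\in\sigma}y_lU_l$. A function of this form is a solution exactly when $y_je^{\kappa_jh}=2\nu\,\ell_j(u^\sigma)$ for all $j\in\sigma$. In view of (\ref{E:ell}), this system reads
\[
\lambda_jy_j-\sum_{l\in\sigma}M_{jl}\,y_l=-\beta_j,\qquad j\in\sigma,\qquad\text{where }\lambda_j=\frac{\kappa_j}{2\nu}.
\]
Its matrix is invertible, because $B^\sigma$ is invertible and the $U_l$ are linearly independent. Also, $D^\sigma-D=\sum_{l\in\sigma}\alpha_ly_l$.

For $\sigma=\{j\}$ we find
\begin{equation}\label{E:one}
D-D^{\{j\}}=\frac{\alpha_j\beta_j}{\lambda_j-N(\xi_j)},\qquad N(\xi)=M(\xi,\xi).
\end{equation}
For $\sigma=\{j,l\}$ we eliminate $y_l$. Put $d_l=\lambda_l-M_{ll}\neq0$ and
\begin{gather*}
\alpha'(\xi)=\alpha(\xi)+\frac{\alpha_l}{d_l}M(\xi,\xi_l),\qquad
\beta'(\xi)=\beta(\xi)+\frac{\beta_l}{d_l}M(\xi,\xi_l),\\
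N'(\xi)=N(\xi)+\frac{1}{d_l}M(\xi,\xi_l)^2.
\end{gather*}
The result has the same form as (\ref{E:one}):
\begin{equation}\label{E:two}
D^{\{l\}}-D^{\{j,l\}}=\frac{\alpha'(\xi_j)\,\beta'(\xi_j)}{\lambda_j-N'(\xi_j)},\qquad j\neq l.
\end{equation}
The denominators in (\ref{E:one}) and (\ref{E:two}) are nonzero. By Lemma~\ref{L:sheets}, the left-hand sides are the same for the two triples.

\subsection{Interpolation in the mode number}

The signal gives us only the quotients (\ref{E:one}) and (\ref{E:two}). We can separate their numerators from their denominators because $\lambda_j$ contains a square root, whereas all the other terms are entire in $\xi$. This is where (A2) is used.

Let $\mathcal E_k$ be the space of entire functions on $\mathbb C^{n-1}$ that satisfy, for some $C$,
\[
|\Phi(\xi)|\leq C(1+|\xi|)^C\exp\Big(k\theta\sum_ia_i|\operatorname{Im}\xi^{(i)}|+C|\operatorname{Re}\kappa(\xi)|\Big).
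\]
Clearly $\mathcal E_k\,\mathcal E_{k'}\subset\mathcal E_{k+k'}$. By (A2), both $\|e_\xi\|_{H^1(K)}$ and $|e_\xi(x^*)|$ obey this bound with $k=1$. By coercivity and (\ref{E:mean}),
\[
\|w_\xi\|_{H^1(\Omega_h)}+|w_\xi(x^*)|\leq C\|e_\xi\|_{H^1(K)}.
\]
Hence $\alpha,\beta,\alpha',\beta'$ and $M(\cdot,\eta)$ belong to $\mathcal E_1$, while $N$ and $N'$ belong to $\mathcal E_2$.

We recall Carlson's theorem \cite[Section 9.2]{Boas}. Let a function be holomorphic in the right half-plane, continuous up to the boundary, and of exponential type. Suppose that it is $O(e^{a'|y|})$ at the points $iy$, with $a'<a$, and that it vanishes at $\pi k/a$ for $k=1,2,\dots$. Then it vanishes identically. Finitely many of the zeros may be omitted, since one can multiply by a polynomial.

\begin{lemma}\label{L:Carlson}
Let $\Phi,\Psi\in\mathcal E_4$, and suppose that $\kappa_j\Phi(\xi_j)=\Psi(\xi_j)$ for all but finitely many $j\in\mathbb N^{n-1}$. Then $\Phi\equiv\Psi\equiv0$. In particular, a function in $\mathcal E_4$ is determined by its values at these $\xi_j$.
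\end{lemma}

\begin{proof}
If one component of $\xi$ is imaginary and the others are fixed and real, then $|\operatorname{Re}\kappa(\xi)|$ is bounded. Since $4\theta<1$, Carlson's theorem applies to functions in $\mathcal E_4$ in each variable separately.

Fix $j_2,\dots,j_{n-1}\geq1$, and regard $\Phi$ and $\Psi$ as functions of $\zeta=\xi^{(1)}$. Then $\kappa=\sqrt{\zeta^2+b}$ with $b>0$. This root is holomorphic for $\operatorname{Re}\zeta>0$ and continuous up to the boundary. By Carlson's theorem, $\kappa\Phi=\Psi$ in this half-plane. Hence
\[
(\zeta^2+b)\,\Phi(\zeta)^2=\Psi(\zeta)^2\qquad\text{for all }\zeta\in\mathbb C.
\]
Unless both sides vanish identically, the left side has a zero of odd order at $i\sqrt b$, while the right side has even order there. So $\Phi=\Psi=0$ for all $\zeta$. Applying Carlson's theorem to the remaining variables in turn gives $\Phi=\Psi=0$ on $\mathbb R^{n-1}$, and hence everywhere.
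\end{proof}

\begin{lemma}\label{L:quot}
Let $P,\tilde P,Q,\tilde Q\in\mathcal E_2$ with $P\not\equiv0$. Suppose that
\[
\frac{P(\xi_j)}{\lambda_j-Q(\xi_j)}=\frac{\tilde P(\xi_j)}{\lambda_j-\tilde Q(\xi_j)}
\]
for all but finitely many $j\in\mathbb N^{n-1}$. Then $P=\tilde P$ and $Q=\tilde Q$.
\end{lemma}

\begin{proof}
Clearing the denominators gives $\kappa_j(P-\tilde P)=2\nu(P\tilde Q-\tilde PQ)$ at the points $\xi_j$. By Lemma~\ref{L:Carlson}, $P=\tilde P$ and $P(\tilde Q-Q)=0$. A product of nonzero entire functions is nonzero, so $Q=\tilde Q$.
\end{proof}

\subsection{Recovery of the Dirichlet-to-Neumann map}\label{S:DN}

We first apply Lemma~\ref{L:quot} to (\ref{E:one}). By Lemma~\ref{L:nonzero}, $\alpha\beta\not\equiv0$, and therefore
\begin{equation}\label{E:diag}
\alpha\beta=\tilde\alpha\tilde\beta,\qquad N=\tilde N.
\end{equation}
In particular, $d_l=\tilde d_l$ for all $l\in\mathbb N^{n-1}$.

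Next, fix $l\in\mathbb N^{n-1}$. Note that $\alpha'(\xi_l)=\alpha_l\lambda_l/d_l$. If $\alpha'$ vanished identically, we would have $\alpha_l=0$, and then $\alpha=\alpha'\equiv0$. So $\alpha'\not\equiv0$, and in the same way $\beta'\not\equiv0$. Lemma~\ref{L:quot} applied to (\ref{E:two}) now gives
\[
\alpha'\beta'=\tilde\alpha'\tilde\beta',\qquad N'=\tilde N'.
\]
Put $S(\xi,\eta)=\alpha(\xi)\beta(\eta)+\alpha(\eta)\beta(\xi)$. Expanding the last two identities and using (\ref{E:diag}), we obtain
\begin{equation}\label{E:square}
M^2=\tilde M^2,\qquad MS=\tilde M\tilde S
\end{equation}
at all points $(\xi,\xi_l)$. For fixed $\xi$, all four expressions belong to $\mathcal E_2$ as functions of $\eta$. By Lemma~\ref{L:Carlson}, (\ref{E:square}) holds for all $(\xi,\eta)$.

The first identity in (\ref{E:square}) shows that $\tilde M\equiv M$ or $\tilde M\equiv-M$. Suppose that $\tilde M=-M\not\equiv0$. Then the second identity gives $\tilde S=-S$. For $\eta=\xi$ this reads $\tilde\alpha\tilde\beta=-\alpha\beta$, which contradicts (\ref{E:diag}) since $\alpha\beta\not\equiv0$. Thus
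\[
M=\tilde M.
\]
By (\ref{E:ell}), $\ell_j(U_l)=\ell_j(\tilde U_l)$ for all $j,l\in\mathbb N_0^{n-1}$. Now (\ref{E:Uj}) and Lemma~\ref{L:UC} imply that
\begin{equation}\label{E:UU}
U_l=\tilde U_l\quad\text{outside }K,\qquad l\in\mathbb N_0^{n-1}.
\end{equation}
So $U_l$ and $\tilde U_l$ solve their respective equations in $G$ and have the same Cauchy data on $\partial G$.

We claim that the traces of the $U_l$ span a dense subspace of $H^{1/2}(\partial G)$. Suppose that $\psi\in H^{-1/2}(\partial G)$ annihilates all of them, and define $v$ by $B(v,w)=\langle\psi,w|_{\partial G}\rangle$. By (\ref{E:Uj}), $\ell_l(v)=0$ for all $l$. By Lemma~\ref{L:UC}, $v=0$ outside $\overline G$. The trace of $v$ on $\partial G$ is then zero, so $B(v,\bar v)=0$. Hence $v=0$ and $\psi=0$. This proves the claim, and therefore $\Lambda_s=\tilde\Lambda_s$.

Finally, (\ref{E:UU}) gives $\alpha_l=\tilde\alpha_l$ for all $l$, so $\alpha=\tilde\alpha$ by Lemma~\ref{L:Carlson}. Then $\beta=\tilde\beta$ by (\ref{E:diag}). By (\ref{E:ell}) and Lemma~\ref{L:UC}, $u_s=\tilde u_s$ outside $K$.

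These conclusions hold for all but countably many $s>0$, and by continuity for all $s>0$. Since the Laplace transform is injective and $p$ is even in time, we have proved the following result.

\begin{theorem}\label{T:DN}
Assume (A1) and (A2). Let $(A,m,f)$ and $(\tilde A,\tilde m,\tilde f)$ be admissible, and suppose that the wave $p$ does not vanish identically outside $K$. If
\[
p(t,x^*)=\tilde p(t,x^*)\qquad\text{for all }t>T_0
\]
for some $T_0\geq0$, then $\Lambda_s=\tilde\Lambda_s$ for all $s>0$, and $p=\tilde p$ on $\mathbb R\times(\Omega\setminus K)$.
\end{theorem}

\section{Recovery of the medium and of the initial pressure}\label{S:cons}

For Lipschitz $A$, the condition on $p$ in Theorem~\ref{T:DN} holds for every $f\neq0$.

\begin{lemma}\label{L:silent}
Let $A$ be Lipschitz. If $p$ vanishes for all $t$ outside a compact subset $E$ of $\Omega$, then $f=0$.
\end{lemma}

\begin{proof}
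Let $\mathcal M$ be the closed span of the functions $p(t)$. It is invariant under all the operators $\cos(t\sqrt L)$, and hence under $(L+1)^{-1}$. Its elements are supported in $E$, so by Rellich's theorem $(L+1)^{-1}$ is compact on $\mathcal M$. If $f\neq0$, it follows that $L$ has an eigenfunction supported in $E$. This contradicts unique continuation for elliptic equations with Lipschitz principal part and bounded lower order terms \cite[Theorem 17.2.6]{Ho}.
\end{proof}

\subsection{Sound speed, density and initial pressure}

We use the following known result. Suppose that two potentials $q,\tilde q\in L^\infty(G)$ have well-posed Dirichlet problems for $-\Delta+q$ and $-\Delta+\tilde q$, and the same Dirichlet-to-Neumann map. Then $q=\tilde q$. See \cite{SyU,NSU} for $n\geq3$ and \cite{Bu,BIY} for $n=2$.

\begin{theorem}\label{T:iso}
Assume (A1) and (A2), and consider the acoustic model (\ref{E:wave}), (\ref{E:acoustic}). Let $c,\tilde c$ be measurable and $\rho,\tilde\rho$ be of class $C^2$, all bounded above and below by positive constants and equal to $1$ outside $K$. Let $f,\tilde f\in L^2$ be supported in $K$, with $f\neq0$. If $p(t,x^*)=\tilde p(t,x^*)$ for all $t>T_0$, then
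\[
c=\tilde c,\qquad\rho=\tilde\rho,\qquad f=\tilde f.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:silent} and Theorem~\ref{T:DN}, $\Lambda_s=\tilde\Lambda_s$ for all $s>0$. We separate $c$ from $\rho$ by using two frequencies, as in \cite{Na}. Multiplication by $r=\rho^{-1/2}$ takes solutions in $G$ to solutions of the Schr\"odinger equation with the potential
\[
q_s=\frac{\Delta r}{r}+s^2c^{-2}.
\]
It does not change the Cauchy data, since $r=1$ near $\partial G$. Hence $q_s=\tilde q_s$ for all $s>0$. It follows that $c=\tilde c$ and $\Delta r/r=\Delta\tilde r/\tilde r$.

The function $v=\tilde r/r$ then solves $\nabla\cdot(r^2\nabla v)=0$ in $G$ and equals $1$ on $\partial G$. So $v\equiv1$ and $\rho=\tilde\rho$.

The two waves now solve the same equation, and by Theorem~\ref{T:DN} they agree outside $K$. Lemma~\ref{L:silent} applied to $p-\tilde p$ gives $f=\tilde f$.
\end{proof}

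\subsection{Anisotropic media}

Let $\gamma$ be a smooth Riemannian metric that is Euclidean outside $K$. Put $m=(\det\gamma)^{1/2}$ and $A=m\gamma^{-1}$. The family $\Lambda_s$ is the Laplace transform of the Dirichlet-to-Neumann map of the wave equation on $(G,\gamma)$. By the theorem of Belishev and Kurylev \cite{BK,KKL}, that map determines $\gamma$ up to a diffeomorphism of $\overline G$ fixing $\partial G$.

Suppose that two such media give the same signal, with $f\neq0$. By Lemma~\ref{L:silent} and Theorem~\ref{T:DN}, there is a diffeomorphism $\Psi$ of this kind with $\gamma=\Psi^*\tilde\gamma$. Both metrics are Euclidean near $\partial G$, so $\Psi$ is the identity there and extends by the identity to $\Omega$. Applying Lemma~\ref{L:silent} to $p-\tilde p\circ\Psi$, we obtain the following.

\begin{theorem}
Assume (A1) and (A2). Let $\gamma,\tilde\gamma$ be smooth metrics that are Euclidean outside $K$, and let $f,\tilde f\in L^2$ be supported in $K$, with $f\neq0$. If $p(t,x^*)=\tilde p(t,x^*)$ for all $t>T_0$, then $\gamma=\Psi^*\tilde\gamma$ and $f=\tilde f\circ\Psi$ for a diffeomorphism $\Psi$ equal to the identity outside $G$.
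\end{theorem}

\subsection{A closed cavity and a finite measurement time}

Now close the cavity by a reflecting lid at $z=H$, as in \cite{KHC}. If $H>h+T$, the wave does not reach the lid before the time $T$. The signal on $(0,T)$ is then the same as in the open cavity, and it determines the unknowns approximately.

\begin{theorem}
Assume (A1) and (A2), and let $\rho\equiv1$. Let $\mathcal P$ be a set of admissible pairs $(c,f)$ with $f\neq0$, compact in $L^\infty\times L^2$. For every $\varepsilon>0$ there is $T<\infty$ with the following property. If $H>h+T$ and two pairs in $\mathcal P$ give the same signal on $(0,T)$, then
\[
\|c-\tilde c\|_{L^\infty}+\|f-\tilde f\|_{L^2}<\varepsilon.
\]
\end{theorem}

\begin{proof}
We first check that the signal in the open cavity depends continuously on the pair, as a distribution. If $(c_k,f_k)\to(c,f)$, the waves $p_k$ are bounded in $L^\infty(\mathbb R;L^2)$ and their Laplace transforms converge. So $p_k\to p$ in the weak-$*$ sense. For a test function $\psi$, the functions $\int\psi p_k\,dt$ are bounded in every Sobolev norm near $x^*$, so their values at $x^*$ converge.

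If the theorem failed for a sequence $T_k\to\infty$, compactness would give two different pairs in $\mathcal P$ with the same signal for all $t>0$. This contradicts Theorem~\ref{T:iso}.
\end{proof}

\subsection{On the assumptions}

Condition (A1) cannot simply be dropped. Let $n=3$, $a_1=a_2$ and $x^*=0$. Then exchanging $x_1$ and $x_2$ in the medium and the source does not change the signal. We do not know whether (A2) can be removed.

The beginning of the signal may be discarded, but no finite record gives exact uniqueness, even for $c=\rho=1$. To see this, assume that $K$ has an interior point. By the method of images, the signal on $(0,T)$ is a sum of free-space signals at a finite number $k$ of images of $x^*$. Take $f=P(\partial)\phi$, where $\phi\neq0$ is a smooth radial function supported in $K$ and $P$ is a polynomial of degree at most $r$. The free-space wave generated by $\phi$ is radial. So the signal of $f$ at each image is a combination of the radial derivatives of that wave of orders $0,\dots,r$. Making all the signals vanish imposes at most $k(r+1)$ linear conditions on the $\binom{r+n}{n}$ coefficients of $P$. For large $r$ there is a solution $P\neq0$, and it gives a nonzero source that is silent on $(0,T)$.

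\end{document}
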